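\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Dm}{\mathbb{D}}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\D}{\nabla}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Critical electroconvection in porous media]{H\"older Estimates and Global Regularity for Critical Electroconvection in Porous Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that smooth solutions of the equation of electroconvection in a porous medium exist for all time, for data of any size, in the whole space and on the torus. The equation is an active scalar equation with the critical dissipation $(-\Delta)^{1/2}$. Its velocity is quadratic in the scalar, and the maximum principle gives no $BMO$ bound for it. The main step is a H\"older estimate that depends only on the $L^2$ norm of the data. We obtain it by comparing the solution with its harmonic extension to the upper half space, on cylinders whose length in time is determined by the oscillation of the solution. The proof applies in every dimension and to every incompressible quadratic velocity law of order zero. It also gives smoothing of rough data and the decay of all derivatives.
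\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the initial value problem for electroconvection in a porous medium,
\begin{equation}\label{eq-EC}
\begin{cases}
q_t+u\cdot\D q+\Lambda q=0 &\text{in }\Dm\times(0,\infty),\\
u+\D\pi=-qRq,\quad \dv u=0 &\text{in }\Dm\times(0,\infty),\\
q(x,0)=q_0(x) &\text{in }\Dm,
\end{cases}
\end{equation}
where $\Dm$ is $\R^n$ or $\T^n=(\R/2\pi\mathbb Z)^n$ and $n\ge2$. Here $R=\D\Lambda^{-1}$ is the vector of Riesz transforms, and $\Lambda=(-\Delta)^{1/2}$ is given by
\begin{equation}\label{eq-Lambda}
\Lambda f(x)=c_n\,\mathrm{p.v.}\!\int_{\R^n}\frac{f(x)-f(x+z)}{|z|^{n+1}}\,dz .
\end{equation}
In the physical case $n=2$, the unknown $q$ is the charge density of a thin fluid layer and $-Rq$ is the electric field along the layer. The term $\Lambda q$ comes from Ohm's law, and the second equation is Darcy's law with the electric force. In terms of the Leray projector, $u=-\mathbb P(qRq)$.

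For critical active scalars with a \emph{linear} velocity law, such as the quasi-geostrophic equation $u=R^\perp q$, global regularity is well understood. Kiselev, Nazarov and Volberg \cite{KNV} proved it by propagating a modulus of continuity. Caffarelli and Vasseur \cite{CV} proved a H\"older estimate for all divergence free drifts in $L^\infty_t BMO_x$, by applying De Giorgi's method to the harmonic extension. Other proofs are due to Kiselev and Nazarov \cite{KN}, who use the dual equation, and to Constantin and Vicol \cite{CoV}. Darcy's law with a gravitational force is treated in \cite{CCGO}. Dabkowski, Kiselev, Silvestre and Vicol \cite{DKSV} showed that the dissipation in the quasi-geostrophic equation may be weakened by a logarithm.

Electroconvection was studied by Constantin, Elgindi, Ignatova and Vicol \cite{CEIV}, who proved global regularity when the fluid obeys the two-dimensional Navier--Stokes equations. The work closest to ours is that of Abdo and Ignatova \cite{AI} on \eqref{eq-EC} with $n=2$. They construct global weak solutions, and they prove global existence and uniqueness for data that are small in critical Besov spaces. Global regularity for large data was left open there, and to our knowledge it has remained open.

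The obstacle is the quadratic velocity law. If $q$ is bounded, the average of $Rq$ on a ball of radius $r$ may be as large as $\log(1/r)$. This average multiplies the oscillation of $q$ in the product $qRq$. The resulting bound for the mean oscillation of $u$ is infinite in the limit $r\to0$, so the theorem of \cite{CV} does not apply.

We solve this problem for a class of equations that contains \eqref{eq-EC}. By an \emph{operator of order zero} we mean a Fourier multiplier that preserves real functions and whose symbol is smooth and homogeneous of degree zero on $\R^n\setminus\{0\}$. On $\T^n$ the symbol takes any fixed real value at the origin. Our main problem is
\begin{equation}\tag{Q}\label{eq-Q}
\begin{cases}
q_t+u\cdot\D q+\Lambda q=0,\qquad q(\cdot,0)=q_0,\\[2pt]
u=\cU(q):=\cT_0q+\displaystyle\sum_{l=1}^{L}\cT_l\big((\cV_lq)(\cW_lq)\big).
\end{cases}
\end{equation}
Here $\cV_l,\cW_l$ are scalar operators of order zero, and $\cT_0,\dots,\cT_L$ are vector valued operators of order zero with $\dv\cT_l=0$. Problem \eqref{eq-EC} is the case $L=n$, $\cT_0=0$, $\cT_lf=-\mathbb P(fe_l)$, $\cV_l=\mathrm{Id}$, $\cW_l=R_l$.

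Fix $m_0>\frac n2+1$. A \emph{classical solution} on $[0,T)$ is a solution in $C([0,T);H^{m_0}(\Dm))$. The two main theorems are the following.

\begin{thm}[H\"older estimate]\label{thm-holder}
There is $\alpha\in(0,1)$, depending only on $n$, such that every classical solution of \eqref{eq-Q} on $[0,T)$ satisfies
\[
\|q(t)\|_{C^\alpha}\le \tau^{-\alpha}\exp\exp\exp\Big(C\big(1+\tau^{-n/2}\|q_0\|_{2}\big)^5\Big)
\]
for $0<\tau\le1$ and $\tau\le t<T$. The constant $C$ depends only on $n$ and on the operators in \eqref{eq-Q}.
\end{thm}

\begin{thm}[Global regularity]\label{thm-global}
For every $q_0\in H^{m_0}(\Dm)$, problem \eqref{eq-Q}, and in particular \eqref{eq-EC}, has a unique classical solution on $[0,\infty)$. It is smooth for $t>0$. Moreover, for $m\ge1$ and $0<\tau\le1$,
\begin{equation}\label{eq-smoothing}
\sup_{t\ge\tau}\|q(t)\|_{H^m}\le C\|q_0\|_2,
\end{equation}
where $C$ depends only on $n$, the operators, $m$, $\tau$ and an upper bound for $\|q_0\|_2$.
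\end{thm}

Our strategy comes from the work of Kim and Lee \cite{KL} on fractional fast diffusion. They combine the extension of \cite{CS,CV} with DiBenedetto's intrinsic scaling \cite{Di}, and reduce the oscillation on cylinders whose length in time depends on the oscillation itself. Let $q^*(x,y,t)$ be the harmonic extension of $q$. Then \eqref{eq-Q} becomes
\begin{equation}\label{eq-ext}
\begin{cases}
\Delta_{x,y}q^*=0&\text{in }\{y>0\},\\
q^*_t+u\cdot\D_xq^*=q^*_y&\text{on }\{y=0\}.
\end{cases}
\end{equation}
We shall see that this makes $q$ relax, at the rate $1/r$, towards the function $q^*(\cdot,r,t)$, which is smooth at scale $r$. Suppose that $q$ oscillates by $\omega$ at scale $r$, and that the electric field at height $r$ has size $S$. Then the velocity oscillates by about $M=e+\omega S$. We work on moving cylinders of radius $r$ and length
\begin{equation}\label{eq-intrinsic}
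\theta r,\qquad \theta\simeq\frac1{M\log M},
\end{equation}
and prove that the oscillation drops there by a fraction comparable to $\theta$. After $k$ scales $S$ is at most of order $k$. As long as $\omega S$ is large, the $k$th step therefore lowers $\omega$ by at least a multiple of $1/(k\log k)$. This series diverges, so $\omega S$ becomes small after finitely many steps. From then on the decay is geometric.

The argument would fail with $\log^2M$ in place of $\log M$ in \eqref{eq-intrinsic}. To reach this precision we replace the level set iteration of \cite{CV,KL} by a moment bound for the dual equation. Moment bounds go back to Nash \cite{Na}; for non-local equations with drift, dual solutions and fundamental solutions were used in \cite{KN,MM}. The splitting of $\Lambda$ in Section 2 is a form of Doeblin's minorization argument. A divergence condition of Osgood type also underlies \cite{DKSV}.

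The paper has four further sections. Section 2 collects the scale invariance, the local theory and the relaxation form of the equation. In Section 3 we prove $L^\infty$ bounds, a local estimate of the velocity and the moment bound. Section 4 contains the Oscillation Lemma and the proof of Theorem \ref{thm-holder}. In Section 5 we prove Theorem \ref{thm-global} and apply it to rough data and to large times.

\medskip
\noindent\textbf{Notations:}
\begin{itemize}
\item Functions on $\T^n$ are regarded as periodic functions on $\R^n$. We write $\|\cdot\|_p$ for the norm of $L^p(\Dm)$, and $H^\infty=\bigcap_mH^m$. The $C^\alpha$ norm includes the supremum norm. For $\alpha=1$ it means the $W^{1,\infty}$ norm.
\item $B_r(z)$ is a ball in $\R^n$. The average of $f$ on a ball $B$ is $f_B$, and $\|f\|_{p,B}=\big(|B|^{-1}\int_B|f|^p\big)^{1/p}$.
\item $P_y(z)=c_ny(y^2+|z|^2)^{-(n+1)/2}$ is the Poisson kernel, and $f^*(\cdot,y)=P_y*f$.
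\item $\cF=\{\cV_1,\dots,\cV_L,\cW_1,\dots,\cW_L\}$. Unless otherwise indicated, $C$ and $c$ are positive constants that depend only on $n$, the operators in \eqref{eq-Q} and the indices of the Sobolev and H\"older norms involved.
\item We put $C_*=\int_{\R^n}|\D P_1(z)|(1+|z|^{1/4})\,dz$ and fix $\e=\e(n)>0$ such that
\begin{equation}\label{eq-eps}
(6\e)^{1/4}\le\tfrac1{16},\qquad 6\e C_*\le\tfrac18 .
\end{equation}
\end{itemize}

\section{Properties of Active Scalar Equations with Quadratic Velocity}

\subsection{Scale Invariance}
Operators of order zero commute with dilations. Hence, if $(q,u)$ solves \eqref{eq-Q}, so does
\begin{equation}\label{eq-scaling}
q_\lambda(x,t)=q(\lambda x,\lambda t),\qquad u_\lambda(x,t)=u(\lambda x,\lambda t),
\end{equation}
with a different period in the periodic case. The same transformation preserves the linear equation with a given drift. The local estimates of Sections 3 and 4 do not depend on the period, so we may prove them at unit scale.

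\subsection{Local Existence}
The material of this subsection is standard. We include it because the next estimate is needed again in Section 5, where it is used as in Constantin and Wu \cite{CW}. Let $\Delta_j$, $j\ge-1$, be the inhomogeneous Littlewood--Paley blocks \cite{BCD}. Put $\Delta_{<j}=\sum_{k<j}\Delta_k$ and
\[
X_m(q)=\sum_j4^{jm}\|\Delta_jq\|_2^2\simeq\|q\|_{H^m}^2 .
\]

\begin{lemma}\label{lem-tame}
Let $m>0$, $0<\alpha\le1$ and $\sigma=m+\frac{1-\alpha}2$. For $q\in H^{m_0}\cap H^\sigma$ and $u=\cU(q)$,
\[
\sum_j4^{jm}\big|\langle\Delta_j(u\cdot\D q),\Delta_jq\rangle\big|\le C\,\Gamma_\alpha(q)\,\|q\|_{H^\sigma}^2,
\]
where $\Gamma_\alpha(q)=\|u\|_{C^\alpha}+\|q\|_{C^\alpha}\big(1+\sum_{\cT\in\cF}\|\cT q\|_\infty\big)$.
\end{lemma}

\begin{proof}
Write $u=v_j+w_j$ with $v_j=\Delta_{<j-4}u$. Both parts are divergence free, so $\langle v_j\cdot\D\Delta_jq,\Delta_jq\rangle=0$. Put $\tilde q_j=\sum_{|k-j|\le3}\Delta_kq$. The mean value theorem, applied inside the convolution that defines $\Delta_j$, gives
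\[
\|\Delta_j(v_j\cdot\D q)-v_j\cdot\D\Delta_jq\|_2\le C2^{-j}\|\D v_j\|_\infty\|\D\tilde q_j\|_2\le C2^{j(1-\alpha)}\|u\|_{C^\alpha}\|\tilde q_j\|_2 .
\]
From $w_j\cdot\D q=w_j\cdot\D\Delta_{<j}q+\dv\big(w_j(q-\Delta_{<j}q)\big)$ we get
\[
\|\Delta_j(w_j\cdot\D q)\|_2\le C2^{j(1-\alpha)}\|q\|_{C^\alpha}\|w_j\|_2 .
\]
Since $\sigma>0$, we have $\sum_j4^{j\sigma}\|w_j\|_2^2\le C\|u\|_{H^\sigma}^2$. The product estimate $\|FG\|_{H^\sigma}\le C(\|F\|_\infty\|G\|_{H^\sigma}+\|G\|_\infty\|F\|_{H^\sigma})$ gives
\[
\|u\|_{H^\sigma}\le C\Big(1+\sum_{\cT\in\cF}\|\cT q\|_\infty\Big)\|q\|_{H^\sigma}.
\]
As $4^{jm}2^{j(1-\alpha)}=4^{j\sigma}$, the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

Apply $\Delta_j$ to the equation, multiply by $4^{jm}\Delta_jq$, integrate and sum. The lemma yields
\begin{equation}\label{eq-energy}
\frac{d}{dt}X_m(q)+c\|q\|_{H^{m+1/2}}^2\le C\|q\|_2^2+C\,\Gamma_\alpha(q)\,\|q\|^2_{H^{m+(1-\alpha)/2}} .
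\end{equation}

\begin{lemma}[Local existence]\label{lem-local}
For $q_0\in H^{m_0}$ there is a unique classical solution on a maximal interval $[0,T^*)$. It belongs to $C^\infty((0,T^*);H^m)$ for every $m$. If $T^*<\infty$, then $\|q(t)\|_{H^{m_0}}\to\infty$ as $t\to T^*$. For $2\le p<\infty$, the norm $\|q(t)\|_p$ is non-increasing.
\end{lemma}

\begin{proof}
We have $\Gamma_1(q)\le C(1+\|q\|_{H^{m_0}})^2$. So \eqref{eq-energy}, with $\alpha=1$ and $m=m_0$, bounds $q$ in $L^\infty_tH^{m_0}\cap L^2_tH^{m_0+1/2}$ for a time that depends only on a bound for $\|q_0\|_{H^{m_0}}$. The same holds for the Fourier truncations of the equation. For two solutions,
\begin{gather*}
\|\cU(q)-\cU(\bar q)\|_2\le C(1+\|q\|_{H^{m_0}}+\|\bar q\|_{H^{m_0}})\|q-\bar q\|_2,\\
\frac d{dt}\|q-\bar q\|_2^2\le2\|\D q\|_\infty\|\cU(q)-\cU(\bar q)\|_2\|q-\bar q\|_2 .
\end{gather*}
With these estimates the usual energy method \cite[Chapter 3]{MB} gives existence, uniqueness and the continuation criterion.

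For almost every $t$ we have $q(t)\in H^{m_0+1/2}$, and we restart the solution in this space. By \eqref{eq-energy} with $\alpha=1$, the higher norm stays finite as long as $\Gamma_1(q)$ stays bounded, hence up to $T^*$. Repeating this argument gives smoothness in $x$, and the equation gives smoothness in $t$. Finally, $\int|q|^{p-2}q\,\Lambda q\ge0$ by symmetrizing \eqref{eq-Lambda}. Since $\dv u=0$, this proves the last assertion.
\end{proof}

\subsection{Relaxation to the Extension}
Since $\Lambda f=-\partial_yf^*(\cdot,0)$, the constant $c_n$ in \eqref{eq-Lambda} is the one in the Poisson kernel. We compare this normal derivative with a difference quotient of $f^*$.

\begin{lemma}\label{lem-split}
Let $r>0$ and let $f\in C^2(\R^n)$ be bounded. Then
\begin{equation}\label{eq-split}
\Lambda f=L_rf+\frac{f-f^*(\cdot,r)}r,\qquad L_rf(x)=\mathrm{p.v.}\!\int_{\R^n}\big(f(x)-f(x+z)\big)k_r(z)\,dz,
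\end{equation}
where $k_r$ is even and non-negative, and $\int|z|^2k_r(z)\,dz<\infty$. In particular, at a point $x$ where $f$ attains its maximum,
\begin{equation}\label{eq-hopf}
\Lambda f(x)\ge\frac{f(x)-f^*(x,r)}r .
\end{equation}
\end{lemma}

\begin{proof}
Since $\int P_r=1$, the identity holds with
\[
k_r(z)=c_n\big(|z|^{-n-1}-(r^2+|z|^2)^{-(n+1)/2}\big).
\]
This kernel satisfies $0\le k_r(z)\le C\min\{|z|^{-n-1},r^2|z|^{-n-3}\}$.
\end{proof}

For every $r>0$, the boundary condition in \eqref{eq-ext} can thus be written as
\begin{equation}\label{eq-relax}
q_t+u\cdot\D q+L_rq=\frac{q^*(\cdot,r,t)-q}{r}.
\end{equation}

\section{$L^\infty$ Bounds and Local Estimates}

\subsection{$L^\infty$ bounds}
The first lemma is a version of the decay estimate of C\'ordoba and C\'ordoba \cite{CC}. Its constant does not depend on the drift.

\begin{lemma}\label{lem-sup}
Let $0<T\le1$, $\beta\ge\frac12$ and $N\ge0$. Let $w$ be continuous on $\R^n\times[0,T]$, and either periodic in $x$ or tending to zero as $|x|\to\infty$, uniformly in $t$. Suppose that, for $t>0$, it is a classical subsolution of $w_t+b\cdot\D w+\Lambda w=0$ for some vector field $b$. If $w^*(x,y,t)\le Ny^{-\beta}$ for all $x$, $t$ and $0<y\le1$, then
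\[
w(x,t)\le2(2\beta)^\beta Nt^{-\beta}.
\]
\end{lemma}

\begin{proof}
We may assume that the supremum of $t^\beta w$ is positive. It is then attained at a point $(x,t)$ with $t>0$. At this point $\D w=0$ and $w_t\ge-\beta w/t$. By \eqref{eq-hopf} at the height $y=t/(2\beta)\le1$,
\[
\frac{2\beta}t\big(w(x,t)-w^*(x,y,t)\big)\le\Lambda w(x,t)\le\frac\beta t\,w(x,t).
\]
Hence $w(x,t)\le2w^*(x,y,t)\le2N(2\beta/t)^\beta$.
\end{proof}

H\"older's inequality gives
\begin{equation}\label{eq-poisson}
\|f^*(\cdot,y)\|_\infty\le Cy^{-n/p}\|f\|_p\qquad(0<y\le1,\ 1\le p\le\infty).
\end{equation}
We apply the lemma to $\pm q$ on time intervals of length at most one. In view of Lemma \ref{lem-local}, every classical solution satisfies
\begin{equation}\label{eq-sup}
\|q(t)\|_\infty\le C\min\{t,1\}^{-n/p}\|q_0\|_p\qquad(2\le p\le3).
\end{equation}

\subsection{Local Estimate of the Velocity}
In this subsection it is essential to follow the dependence on the exponent $p$. All constants $C$ are independent of $p$.

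\begin{lemma}\label{lem-cz}
Let $\cT$ be an operator of order zero, $p\ge2$ and $\kappa\in\{\frac14,\frac12\}$. Let $f$ belong to $H^\infty(\R^n)$, or be smooth and periodic. Fix $z\in\R^n$ and write $B_\rho=B_\rho(z)$. If there is a constant $a$ such that $\|f-a\|_{p,B_\rho}\le N\rho^\kappa$ for all $\rho\ge1$, then
\[
\|\cT f-(\cT f)_{B_1}\|_{p,B_\rho}\le CpN\rho^\kappa\qquad\text{for all }\rho\ge1.
\]
\end{lemma}

\begin{proof}
Take $z=0$. We use the following classical facts \cite[Chapters I and IV]{St}. The norm of $\cT$ on $L^p(\R^n)$ is at most $Cp$. Away from the origin its kernel $\mathcal K$ satisfies $|\D\mathcal K(x)|\le C|x|^{-n-1}$. It extends to a map from $L^\infty$ to $BMO$ that sends constants to constants. Thus, on $B_\rho$ and up to an additive constant,
\[
\cT f(x)=\cT\big((f-a)\mathbf 1_{B_{2\rho}}\big)(x)+\int_{|x'|>2\rho}\big(\mathcal K(x-x')-\mathcal K(-x')\big)(f(x')-a)\,dx' .
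\]
This formula also holds for smooth periodic $f$, because it holds for each Fourier mode.

The first term has $\|\cdot\|_{p,B_\rho}$ norm at most $CpN\rho^\kappa$. The second is bounded by $C\sum_{j\ge1}2^{-j}N(2^j\rho)^\kappa\le CN\rho^\kappa$. Therefore
\[
\|\cT f-(\cT f)_{B_\rho}\|_{p,B_\rho}\le CpN\rho^\kappa\qquad(\rho\ge1).
\]
Comparing the averages on consecutive dyadic balls and summing the geometric series, we also get $|(\cT f)_{B_\rho}-(\cT f)_{B_1}|\le CpN\rho^\kappa$.
\end{proof}

\begin{definition}\label{def-size}
Let $r>0$ and $M\ge e$. A vector field $b$ on $\R^n$ has \emph{size $M$ at scale $r$} if
\[
\|b-b_{B_r(z)}\|_{p,B_\rho(z)}\le\big(Mp+M^{1/2}p^3\big)\Big(\frac\rho r\Big)^{1/2}
\]
for all $z\in\R^n$, $\rho\ge r$ and $p\ge2$.
\end{definition}

The point of this definition is that the full factor $M$ multiplies only the first power of $p$.

\begin{lemma}[Local Velocity Estimate]\label{lem-velocity}
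There are constants $K_0,K\ge1$, depending only on $n$ and the operators, with the following properties. Let $q\in H^\infty(\Dm)$ and $r,\omega>0$ satisfy
\begin{equation}\label{eq-growth}
|q(x)-q(x')|\le\omega\Big(1+\Big(\frac{|x-x'|}r\Big)^{1/4}\Big)\qquad\text{for all }x,x'\in\R^n .
\end{equation}
\begin{itemize}
\item[(i)] For every $\cT\in\cF$ we have $\|(\cT q)^*(\cdot,\e r)-(\cT q)^*(\cdot,r)\|_\infty\le K_0\omega$.
\item[(ii)] Let $S\ge\max\{1,\omega^3\}$, and suppose that $\|(\cT q)^*(\cdot,r)\|_\infty\le K_0S$ for every $\cT\in\cF$. Then $\cU(q)$ has size $e+K\omega S$ at scale $r$.
\end{itemize}
\end{lemma}

\begin{proof}
By scaling we take $r=1$. Fix $z$ and write $B_\rho=B_\rho(z)$. By \eqref{eq-growth}, $|q-q(z)|\le2\omega\rho^{1/4}$ on $B_\rho$ for $\rho\ge1$. For any operator $\cT$ of order zero, Lemma \ref{lem-cz} gives
\begin{equation}\label{eq-linear}
\|\cT q-(\cT q)_{B_1}\|_{p,B_\rho}\le C_{\cT}\,p\,\omega\rho^{1/4}\qquad(\rho\ge1,\ p\ge2).
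\end{equation}
For $\e\le y\le1$ we have $P_y(x)\le C(1+|x|)^{-n-1}$. Hence, for $\cT\in\cF$,
\begin{equation}\label{eq-average}
|(\cT q)^*(z,y)-(\cT q)_{B_1}|\le C\sum_{j\ge0}2^{-j}\|\cT q-(\cT q)_{B_1}\|_{2,B_{2^j}}\le C\omega .
\end{equation}
This proves (i) and fixes $K_0$.

To prove (ii), fix $l\ge1$ and put $F=\cV_lq$, $G=\cW_lq$, $f=F_{B_1}$ and $g=G_{B_1}$. Since $\omega\le S$, \eqref{eq-average} gives $|f|+|g|\le CS$. With $H=FG-fG-gF$ we have
\begin{equation}\label{eq-decomp}
\cT_l(FG)=\cT_lH+f\,(\cT_l\cW_l)q+g\,(\cT_l\cV_l)q .
\end{equation}
The compositions $\cT_l\cW_l$ and $\cT_l\cV_l$ are themselves operators of order zero. So \eqref{eq-linear} applies to the last two terms with a single factor $p$. It also applies to $\cT_0q$.

For the remaining term, note that $H+fg=(F-f)(G-g)$. By H\"older's inequality and \eqref{eq-linear} with the exponent $2p$,
\[
\|H+fg\|_{p,B_\rho}\le Cp^2\omega^2\rho^{1/2}.
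\]
We apply Lemma \ref{lem-cz} to $H$ with $\kappa=\frac12$ and add all the terms. For $u=\cU(q)$ this yields
\[
\|u-u_{B_1}\|_{p,B_\rho}\le C\big(p\,\omega S+p^3\omega^2\big)\rho^{1/2}.
\]
Finally $\omega^2\le(\omega S)^{1/2}$, because $S\ge\omega^3$. So (ii) holds with $K=(1+C)^2$.
\end{proof}

\subsection{Moment Estimate for the Dual Equation}
Let $b(x,s)$ be a smooth divergence free field that is bounded together with all its derivatives. Let $\vp_0\in C_c^\infty(\R^n)$ be a probability density. We consider
\begin{equation}\label{eq-dual}
\vp_s+b\cdot\D\vp+L_1\vp=0,\qquad\vp(\cdot,0)=\vp_0 .
\end{equation}
This problem is always posed on $\R^n$, even if $b$ is periodic.

We recall some standard facts about it. The linear energy method gives a unique solution, which is $C^1$ in $s$ with values in every $H^m(\R^n)$. The function $\vp(\cdot,s)$ is the probability density of the solution of $dY=b(Y,s)\,ds+dZ$, where $Z$ is the symmetric L\'evy process with jump density $k_1$; see \cite[Chapter 6]{Ap}. It has a finite second moment, because $\int|z|^2k_1<\infty$. If $\psi(x,s)$ is smooth and $\psi_s$, $\D\psi$, $\D^2\psi$ are bounded, then
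\begin{equation}\label{eq-dynkin}
\frac d{ds}\int\psi\vp\,dx=\int\big(\psi_s+b\cdot\D\psi-L_1\psi\big)\vp\,dx .
\end{equation}

The next lemma determines the length of our cylinders.

\begin{lemma}[Moment Estimate]\label{lem-moment}
There is $c_0\in(0,1/e]$, depending only on $n$, such that the following holds with
\begin{equation}\label{eq-theta}
\theta=\theta(M):=\frac{c_0}{M\log M}\qquad(M\ge e).
\end{equation}
Suppose that $b(\cdot,s)$ has size $M$ at scale $1$ for $0\le s\le\theta$. Let $\gamma$ solve $\gamma'(s)=b(\cdot,s)_{B_1(\gamma(s))}$, and let $\vp_0$ be supported in $B_{3\e/2}(\gamma(0))$. Then
\[
\int|x-\gamma(s)|\,\vp(x,s)\,dx\le3\e\qquad(0\le s\le\theta).
\]
\end{lemma}

\begin{proof}
In this proof all constants depend only on $n$.

{\bf Step 1. Bound for the density:} By \eqref{eq-split}, the function $w=e^{-s}\vp$ satisfies
\[
w_s+b\cdot\D w+\Lambda w=-w^*(\cdot,1,s)\le0 .
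\]
Moreover $w^*(x,y,s)\le c_ny^{-n}$. Lemma \ref{lem-sup} gives
\begin{equation}\label{eq-density}
\vp(x,s)\le Cs^{-n}\qquad(0<s\le\theta).
\end{equation}

{\bf Step 2. Differential inequality for the moment:} Let $h(x)=(|x|^2+\e^2)^{1/2}$ and
\[
\mu(s)=\int h(x-\gamma(s))\,\vp(x,s)\,dx .
\]
Then $\mu(0)\le2\e$. We have $|\D h|\le1$ and $|L_1h|\le\|\D^2h\|_\infty\int|z|^2k_1\le C$. So \eqref{eq-dynkin} gives
\begin{equation}\label{eq-mu}
\mu'(s)\le C+\int|b-\gamma'(s)|\,\vp\,dx .
\end{equation}
Fix $s>0$ and $p\ge2n+4$. Put $W(x)=1+|x-\gamma(s)|$ and $N_p=Mp+M^{1/2}p^3$. We decompose $\R^n$ into the unit ball and the dyadic annuli around $\gamma(s)$. By Definition \ref{def-size},
\[
\int|b-\gamma'|^pW^{1-p}\,dx\le\sum_{j\ge0}2^{(j-1)(1-p)}\,|B_1|2^{jn}\,N_p^p\,2^{jp/2}\le|B_1|\,(2N_p)^p,
\]
because $n+1-\frac p2\le-1$. H\"older's inequality for the measure $\vp\,dx$ and \eqref{eq-density} now give
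\begin{align*}
\int|b-\gamma'|\,\vp\,dx&\le\Big(\int|b-\gamma'|^pW^{1-p}\vp\,dx\Big)^{1/p}\Big(\int W\vp\,dx\Big)^{1-1/p}\\
&\le Cs^{-n/p}N_p\,(1+\mu(s)).
\end{align*}
We choose $p=p(s)=2n+4+\log(1/s)$, so that $s^{-n/p}\le e^n$. Since $N_p\ge1$, \eqref{eq-mu} becomes
\begin{equation}\label{eq-gronwall}
\mu'(s)\le CN_{p(s)}\,(1+\mu(s)).
\end{equation}

{\bf Step 3. Choice of $c_0$:} Put $\ell=\log(1/c_0)\ge1$. Then $1\le\log(1/\theta)\le3\ell\log M$. Consequently
\begin{align*}
\int_0^\theta N_{p(s)}\,ds&\le C\theta\Big(M\log\frac1\theta+M^{1/2}\log^3\frac1\theta\Big)\\
&\le Cc_0\Big(\ell+\ell^3\,\frac{\log^2M}{M^{1/2}}\Big)\le Cc_0\ell^3 ,
\end{align*}
uniformly in $M\ge e$. By \eqref{eq-gronwall}, $1+\mu(s)\le(1+2\e)\exp(Cc_0\ell^3)$ on $[0,\theta]$. This is at most $1+3\e$ if $c_0$ is small enough.
\end{proof}

\section{H\"older Regularity of $q$}

We first reduce the oscillation on one intrinsic cylinder. This step uses only the linear equation. The function $\theta(M)$ is the one defined in \eqref{eq-theta}.

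\begin{lemma}[Oscillation Lemma]\label{lem-osc}
Let $r,\omega>0$, $M\ge e$, $\theta=\theta(M)$ and $I=[\bar t-\theta r,\bar t\,]$. Let $q$ and $u$ be smooth on $\R^n\times I$ and bounded together with all their derivatives, and let
\[
q_t+u\cdot\D q+\Lambda q=0,\qquad\dv u=0 .
\]
Suppose that, for every $t\in I$, the field $u(\cdot,t)$ has size $M$ at scale $r$ and
\begin{equation}\label{eq-osc-hyp}
|q(x,t)-q(x',t)|\le\omega\Big(1+\theta\Big(\frac{|x-x'|}r\Big)^{1/4}\Big)\qquad\text{for all }x,x'.
\end{equation}
Then
\[
|q(x_1,\bar t\,)-q(x_2,\bar t\,)|\le\Big(1-\frac\theta4\Big)\omega\qquad\text{whenever }|x_1-x_2|\le\e r .
\]
\end{lemma}

\begin{proof}
By \eqref{eq-scaling} and a translation in time we take $r=1$ and $\bar t=0$.

{\bf Step 1. Two dual solutions:} Put $b(x,s)=-u(x,-s)$ for $0\le s\le\theta$, and let $\gamma$ be the path of Lemma \ref{lem-moment} with $\gamma(0)=x_1$. Fix $0<\eta<\e/2$. For $i=1,2$, let $\vp_i$ solve \eqref{eq-dual} with an initial density supported in $B_\eta(x_i)$. Lemma \ref{lem-moment} applies to both solutions with the same path. By the triangle inequality,
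\begin{equation}\label{eq-close}
\iint|x-x'|\,\vp_1(x,s)\vp_2(x',s)\,dx\,dx'\le6\e\qquad(0\le s\le\theta).
\end{equation}

{\bf Step 2. Representation by the extension:} Define
\[
J(s)=\int q(x,-s)(\vp_1-\vp_2)(x,s)\,dx,\qquad J^*(s)=\int q^*(x,1,-s)(\vp_1-\vp_2)(x,s)\,dx .
\]
For $\psi(x,s)=q(x,-s)$, equation \eqref{eq-relax} reads
\[
\psi_s+b\cdot\D\psi-L_1\psi=q(x,-s)-q^*(x,1,-s).
\]
So \eqref{eq-dynkin} gives $J'=J-J^*$, that is,
\begin{equation}\label{eq-duhamel}
J(0)=e^{-\theta}J(\theta)+\int_0^\theta e^{-s}J^*(s)\,ds .
\end{equation}

{\bf Step 3. Estimate of the two terms:} Both $\vp_i$ have mass one. Hence, for bounded $f$,
\[
\int f(\vp_1-\vp_2)\,dx=\iint\big(f(x)-f(x')\big)\vp_1(x,s)\vp_2(x',s)\,dx\,dx' .
\]
By \eqref{eq-osc-hyp}, \eqref{eq-close}, Jensen's inequality and \eqref{eq-eps},
\[
|J(\theta)|\le\omega\big(1+\theta(6\e)^{1/4}\big)\le\omega\Big(1+\frac\theta{16}\Big).
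\]
Since $\int\D P_1=0$ and $\theta\le1$, \eqref{eq-osc-hyp} also gives
\[
|\D_xq^*(x,1,t)|\le\int|\D P_1(z)|\,|q(x-z,t)-q(x,t)|\,dz\le C_*\omega .
\]
Therefore $|J^*(s)|\le6\e C_*\omega\le\omega/8$. We insert these bounds in \eqref{eq-duhamel} and use $e^{-\theta}\le1-\theta/2$ to find
\[
|J(0)|\le\omega\Big(1-\frac\theta2+\frac\theta{16}+\frac\theta8\Big)\le\Big(1-\frac\theta4\Big)\omega .
\]
As $\eta\to0$, $J(0)$ tends to $q(x_1,0)-q(x_2,0)$.
\end{proof}

We now iterate the lemma. At each step the size of the velocity is computed from the oscillations found at the previous steps.

\begin{proof}[\textbf{Proof of Theorem \ref{thm-holder}}]
{\bf Step 1. The intrinsic sequences:} Put $\delta=\theta(e+1)/16$, a number that depends only on $n$. Let
\[
r_k=\frac\tau4\,\e^k,\qquad t_0=\frac\tau2,\qquad t_{k+1}=t_k+r_k .
\]
Then $t_k\le\tau$ for all $k$. By \eqref{eq-sup}, \eqref{eq-poisson} and the bound $\|\cT q(t)\|_2\le C\|q_0\|_2$, we can choose
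\[
A=\delta^{-1/2}+C\tau^{-n/2}\|q_0\|_2
\]
in such a way that
\begin{equation}\label{eq-start}
2\|q(t)\|_\infty\le A,\qquad\|(\cT q)^*(\cdot,r_0,t)\|_\infty\le A\qquad(t_0\le t<T,\ \cT\in\cF).
\end{equation}
Starting from $\omega_0=A$, define
\[
S_k=A^3+\sum_{j=0}^k\omega_j,\qquad M_k=e+K\omega_kS_k,\qquad\theta_k=\theta(M_k),
\]
and
\[
\omega_{k+1}=\Big(1-\frac{\theta_k}{16}\Big)\omega_k .
\]
The sequence $\omega_k$ is positive and decreasing. Since $\omega_{k+1}\le A\le\delta A^3\le\delta S_k$, we have
\begin{equation}\label{eq-S}
S_{k+1}\le(1+\delta)S_k .
\end{equation}
In particular $M_{k+1}\le2M_k$, and so
\begin{equation}\label{eq-slow}
\theta_{k+1}\ge\theta_k/4 .
\end{equation}

{\bf Step 2. The induction:} We claim that, for every $k\ge0$,
\begin{equation}\label{eq-ind}
|q(x,t)-q(x',t)|\le\omega_k\Big(1+\theta_k\Big(\frac{|x-x'|}{r_k}\Big)^{1/4}\Big)\qquad(x,x'\in\R^n,\ t_k\le t<T).
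\end{equation}
For $k=0$ this follows from \eqref{eq-start}. Assume that it holds for the indices $0,\dots,k$, and let $t\ge t_k$. Lemma \ref{lem-velocity}(i), applied at the scales $r_0,\dots,r_{k-1}$, gives
\[
\|(\cT q)^*(\cdot,r_k,t)\|_\infty\le A+K_0\sum_{j<k}\omega_j\le K_0S_k\qquad(\cT\in\cF).
\]
Also $S_k\ge A^3\ge\max\{1,\omega_k^3\}$. By Lemma \ref{lem-velocity}(ii), $u(\cdot,t)$ has size $M_k$ at scale $r_k$.

Now let $t\ge t_{k+1}$. Then $[t-\theta_kr_k,t]\subset[t_k,T)$, and the solution is smooth on this interval by Lemma \ref{lem-local}. Lemma \ref{lem-osc} gives
\[
|q(x,t)-q(x',t)|\le\Big(1-\frac{\theta_k}4\Big)\omega_k\le\omega_{k+1}\qquad\text{if }|x-x'|\le r_{k+1}.
\]
If $|x-x'|>r_{k+1}$, put $\xi=(|x-x'|/r_{k+1})^{1/4}>1$. By \eqref{eq-ind} and \eqref{eq-eps},
\[
|q(x,t)-q(x',t)|\le\omega_k+\frac{\theta_k\omega_k}{16}\,\xi\le\omega_{k+1}+\frac{\theta_k\omega_k}8\,\xi\le\omega_{k+1}(1+\theta_{k+1}\xi).
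\]
In the last inequality we used \eqref{eq-slow} and $\omega_k\le2\omega_{k+1}$. This proves \eqref{eq-ind} for $k+1$.

{\bf Step 3. The product $\omega_kS_k$ becomes small:} Let $k_*\in[0,\infty]$ be the first index for which $K\omega_kS_k\le1$. For $k<k_*$ we have
\[
M_k\le(e+1)K\omega_kS_k,\qquad S_k\le A^3(k+2),\qquad\log M_k\le CA\log(k+2).
\]
Therefore the factor $\omega_k$ cancels in the decrement:
\[
\omega_k-\omega_{k+1}=\frac{c_0\,\omega_k}{16M_k\log M_k}\ge\frac{c}{S_k\log M_k}\ge\frac{c}{A^4(k+2)\log(k+2)} .
\]
The sum of all the decrements is at most $\omega_0=A$. Hence
\[
\log\log(k_*+2)\le\sum_{k<k_*}\frac1{(k+2)\log(k+2)}\le CA^5 .
\]
Thus $k_*$ is finite, and
\begin{equation}\label{eq-kstar}
k_*\le\exp\exp(CA^5).
\end{equation}

{\bf Step 4. Geometric decay:} Suppose that $K\omega_kS_k\le1$. Then $M_k\le e+1$, and so $\omega_{k+1}\le(1-\delta)\omega_k$. Together with \eqref{eq-S}, this gives $K\omega_{k+1}S_{k+1}\le1$. The condition therefore holds for all $k\ge k_*$, and
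\[
\omega_k\le A(1-\delta)^{k-k_*}\qquad\text{for all }k\ge0 .
\]
Define $\alpha\in(0,1)$ by $\e^\alpha=1-\delta$, and note that $1-\delta\ge\frac12$. Let $\tau\le t<T$. If $r_{k+1}<|x-x'|\le r_k$, then \eqref{eq-ind} gives
\[
|q(x,t)-q(x',t)|\le2\omega_k\le2^{k_*+1}A\,\e^{\alpha k}\le2^{k_*+2}A\Big(\frac{|x-x'|}{r_0}\Big)^\alpha .
\]
If $|x-x'|>r_0$, the same bound follows from \eqref{eq-start}. In view of \eqref{eq-kstar}, the theorem is proved.
\end{proof}

\section{Global Regularity and Asymptotic Behaviour}

\subsection{Global solutions}
A H\"older bound makes the nonlinear term in \eqref{eq-energy} weaker than the dissipation.

\begin{proof}[\textbf{Proof of Theorem \ref{thm-global}}]
We may assume that $q_0\ne0$. Let $q$ be the solution of Lemma \ref{lem-local} on $[0,T^*)$, and let $0<\tau\le1$ with $\tau<T^*$. Theorem \ref{thm-holder} bounds $q(t)$ in $C^\alpha\cap L^2$ for $\tau/2\le t<T^*$. Since $0<\alpha<1$, this space is an algebra on which operators of order zero are bounded. Hence $\Gamma_\alpha(q(t))$ is bounded on the same interval, in terms of $\tau$ and an upper bound for $\|q_0\|_2$.

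Let $m\ge1$. As $m+\frac{1-\alpha}2<m+\frac12$, interpolation and Young's inequality turn \eqref{eq-energy} into
\[
\frac d{dt}X_m(q)+c\|q\|_{H^{m+1/2}}^2\le C_1\|q_0\|_2^2\qquad(\tau/2\le t<T^*),
\]
where $C_1$ has the dependence stated in the theorem. Interpolation also gives
\[
\|q\|_{H^{m+1/2}}^2\ge c\,X_m(q)^{1+\frac1{2m}}\,\|q_0\|_2^{-1/m}.
\]
Thus $Y=X_m(q)/\|q_0\|_2^2$ satisfies $Y'+cY^{1+\frac1{2m}}\le C_1$. By comparison for this ordinary differential inequality,
\[
Y(t)\le C\Big((t-\tau/2)^{-2m}+C_1^{\frac{2m}{2m+1}}\Big)\qquad(\tau/2<t<T^*).
\]
For $m=m_0$, this bound and Lemma \ref{lem-local} show that $T^*=\infty$. For general $m$ it is \eqref{eq-smoothing}.
\end{proof}

\subsection{Rough data and large times}
Since \eqref{eq-smoothing} involves no derivative of $q_0$, it passes to limits of smooth solutions. For $n=2$, the next result allows any exponent $p>2$, after interpolation with $L^2$.

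\begin{cor}\label{cor-rough}
Let $\frac{3n}{n+1}<p\le3$ and $q_0\in L^2\cap L^p(\Dm)$. Then \eqref{eq-Q} has a solution that is smooth for $t>0$, satisfies \eqref{eq-smoothing}, and tends to $q_0$ in $L^2$ as $t\to0$.
\end{cor}

\begin{proof}
Mollify $q_0$, and let $(q_k,u_k)$ be the corresponding global solutions. By \eqref{eq-smoothing} and the equation, $q_k$ and $\partial_tq_k$ are bounded in every $H^m$, uniformly for $t\ge\tau$. Along a subsequence, $q_k(t)$ converges to a limit $q(t)$ weakly in every $H^m$, for all $t>0$. Operators of order zero preserve weak convergence. So do products, because weak convergence in all $H^m$ implies locally uniform convergence. Hence $q$ solves the equation for $t>0$ and satisfies \eqref{eq-smoothing}.

It remains to identify the initial value. For $t\le1$, \eqref{eq-sup} gives
\[
\|q_k(t)\|_3^3\le\|q_k(t)\|_\infty^{3-p}\|q_k(t)\|_p^p\le Ct^{-\nu}\|q_0\|_p^3,\qquad\nu=\frac{n(3-p)}p<1 .
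\]
Operators of order zero are bounded on $L^{3/2}$, $L^2$ and $L^3$, so $\|u_kq_k\|_1\le C(\|q_k\|_2^2+\|q_k\|_3^3)$. Testing the equation with $\psi\in C_c^\infty(\Dm)$, we obtain
\[
\Big|\int\big(q_k(t)-q_k(0)\big)\psi\,dx\Big|\le C(\psi,q_0,p)\,t^{1-\nu}\qquad(t\le1),
\]
uniformly in $k$. Since also $\|q(t)\|_2\le\|q_0\|_2$, it follows that $q(t)\to q_0$ weakly in $L^2$, and then strongly.
\end{proof}

We do not claim uniqueness in the class of Corollary \ref{cor-rough}. We end with the behaviour of solutions for large times.

\begin{cor}
Let $q$ be the solution given by Theorem \ref{thm-global}, let $m\ge0$ be an integer, and let $t\ge1$. There is a constant $C$, depending only on $n$, the operators, $m$ and $\|q_0\|_2$, such that
\begin{align*}
\|\D^mq(t)\|_\infty&\le Ct^{-m-n/2}&&\text{if }\Dm=\R^n,\\
\|q(t)-\bar q_0\|_{H^m}&\le Ce^{-t/2}&&\text{if }\Dm=\T^n,
\end{align*}
where $\bar q_0$ is the mean of $q_0$.
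\end{cor}

\begin{proof}
On $\R^n$, use \eqref{eq-scaling} with $\lambda=t$. Then $\|q_\lambda(0)\|_2=t^{-n/2}\|q_0\|_2\le\|q_0\|_2$. By \eqref{eq-smoothing} with $\tau=1$ and the Sobolev embedding,
\[
t^m\|\D^mq(t)\|_\infty=\|\D^mq_\lambda(1)\|_\infty\le Ct^{-n/2}.
\]
On $\T^n$ the mean is conserved, and the $L^2$ energy identity gives $\|q(t)-\bar q_0\|_2\le e^{-t}\|q_0\|_2$. We interpolate between this inequality and the bound in $H^{2m}$ given by \eqref{eq-smoothing}.
\end{proof}

\end{document}
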